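\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\title[Uniqueness of symmetric structure]{A short proof of the uniqueness of symmetric structure for ideals of compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $C_E$ and $C_F$ be the ideals of compact operators generated by
separable symmetric Banach sequence spaces $E$ and $F$. Guo and Huang
recently solved a problem of Pe\l czy\'nski by showing that $C_E$ and
$C_F$ are isomorphic only when $E=F$. We give a short proof, based on two
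elementary inequalities for singular values. It shows directly that a
complemented copy of $C_F$ in $C_E$ forces $F=E$ or $F=\ell_2$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Uniqueness of symmetric structure}
A Banach space can carry two symmetric bases which are not equivalent
\cite[Section 3.b]{LT}. In 1979 Pe\l czy\'nski asked whether ideals of
compact operators are more rigid (see \cite{Arazy,Arazy83}):
\begin{quote}\itshape
Does the isomorphism class of the Banach space $C_E$ determine the
separable symmetric sequence space $E$?
\end{quote}
Here $C_E$ consists of the compact operators $x$ on $\ell_2$ whose
sequence $s(x)$ of singular values lies in $E$, and the norm of $x$ is
$\norm{s(x)}_E$. The notation $E=F$ means that $E$ and $F$ have the same
elements and equivalent norms. The scalar field $\K$ is $\R$ or
$\mathbb C$.

Earlier work on the question centres on the subspace
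$S_E=(\bigoplus_nM_n(\K))_{C_E}$ of block diagonal operators. For spaces
without copies of $c_0$, Arazy \cite[Theorem 5.6]{Arazy} showed that if
$C_F$ embeds complementably into $C_E$ and $F\ne E,\ell_2$, then it
embeds complementably into $S_E$. The isometric problem is treated in
\cite{HS}, and a class of quasi-Banach ideals in
\cite[Appendix A]{GHSY}. The complete answer is due to Guo and Huang
\cite{GH}.

\begin{theorem}[Guo--Huang]\label{thm:uniqueness}
Separable symmetric Banach sequence spaces $E$ and $F$ satisfy $E=F$
whenever $C_E$ and $C_F$ are isomorphic.
\end{theorem}

Their proof first shows that $C_F$ has no complemented copy in $S_E$
unless $F=\ell_2$. It then perturbs an isomorphism into block form and
splits it into five components. These are analysed by Ramsey arguments,
separately for bounded and for unbounded triangular truncation.

The proof given here needs none of these reductions. We establish the
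implication
\begin{equation}\label{eq:dichotomy}
 C_F\text{ embeds complementably into }C_E
 \quad\Longrightarrow\quad F=E\ \text{ or }\ F=\ell_2
\end{equation}
for all separable symmetric $E$ and $F$ (Theorem~\ref{thm:dichotomy}),
and apply it in both directions. When triangular truncation is unbounded
on $C_F$, or bounded on both ideals, \eqref{eq:dichotomy} also follows
from the results stated in \cite[Sections 3 and 4]{GH}.

\subsection{The method and its sources}
Let $T$ be the embedding and $R$ the adjoint of a left inverse. Cut the
infinite matrix into $n\times n$ blocks, and let $x_{ab}$ be a random
rank-one matrix in block $(a,b)$. We study the measures
\[
 \mu_{ab}(I)=\sum_{l\in I}\E\,s_l(Tx_{ab})\,s_l(Rx_{ab})
 \qquad(I\subset\N).
\]
If $F\ne E,\ell_2$, then a fixed amount of their mass moves to infinity
as $a,b\to\infty$. Hence some row or column contains $n$ blocks whose
measures charge disjoint intervals. A maximal inequality shows that
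disjoint ranges of the index $l$ serve as well as disjoint supports of
the operators. This makes the norms of $F$ and $\ell_2$ equivalent on
$\K^n$, uniformly in $n$, which is a contradiction.

Several ingredients are borrowed. Pairing the singular values of an
embedding with those of its dual, and comparing equal with orthogonal
random directions, are ideas from \cite[Section 3]{GH}. Averaging over
the orthogonal group in operator ideals goes back at least to Gordon and
Lewis \cite{GL}. Lemma~\ref{lem:moments} is a Gaussian counterpart of a
moment estimate in \cite[Section 5]{GH}, and we prove it by Fernique's
rotation argument \cite{Fernique}. Lemma~\ref{lem:corners} is related to
the estimates for finite-rank compressions in \cite[Section 4]{GH} and to
Arazy's analysis of basic sequences in $C_E$ \cite{Arazy}. The sign
average in Lemma~\ref{lem:maximal} is the classical diagonal argument
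\cite[Proposition 1.c.8]{LT}. What shortens the proof is the use of the
maximal inequality \eqref{eq:maximal} together with the measures
$\mu_{ab}$.

Sections~\ref{sec:prelim}--\ref{sec:uniqueness} contain the proof of
Theorem~\ref{thm:uniqueness}, which assumes only textbook facts about
singular values and trace duality. Section~\ref{sec:SE} is a supplement,
not needed for that proof, which recovers the two positive results of
\cite{GH} on embeddings into $S_E$.

\section{Preliminaries}\label{sec:prelim}

By a \emph{symmetric norm} we mean a norm $\norm{\cdot}_X$ on the space
$c_{00}$ of finitely supported sequences which is invariant under
permutations, is monotone in the moduli of the coordinates, and has
$\norm{e_1}_X=1$. The dual norm
$\norm{\beta}_{X'}=\sup\{\sum_k\abs{\alpha_k\beta_k}:\norm{\alpha}_X\le1\}$
is again symmetric, and $X''=X$. We write
$\norm{\cdot}_X\lesssim\norm{\cdot}_Y$ if
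$\norm{\cdot}_X\le C\norm{\cdot}_Y$ on $c_{00}$ for some $C$.
Throughout, $E$ and $F$ are separable symmetric Banach sequence spaces.
After normalization they are the completions of $c_{00}$ under symmetric
norms, so
\begin{equation}\label{eq:equality}
 E=F\quad\Longleftrightarrow\quad
 \norm{\cdot}_E\lesssim\norm{\cdot}_F\ \text{ and }\
 \norm{\cdot}_{E'}\lesssim\norm{\cdot}_{F'}.
\end{equation}
For an arbitrary sequence $w$, let $\norm{w}_X\in[0,\infty]$ be the
supremum of the norms of its finite sections. If $w$ is nonnegative and
nonincreasing, splitting $\N$ into residue classes modulo $d$ gives
\begin{equation}\label{eq:dilation}
 \norm{w}_X\le d\norm{(w_{d(l-1)+1})_{l\ge1}}_X.
\end{equation}

For a bounded operator $y$ on $\ell_2$ put
$s_l(y)=\inf\{\norm{y-z}:\operatorname{rank}z<l\}$ and
$\norm{y}_X=\norm{s(y)}_X$. Then $\norm{y}\le\norm{y}_X$, with equality
for operators of rank one, and $\norm{\cdot}_E$ is the norm of $C_E$.
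The trace norm is denoted by $\norm{\cdot}_1$ and the matrix units by
$e_{ij}$. We use the following standard facts, which hold over either
field; see \cite[Chapters II and III]{GK} or
\cite[Chapters 1--3]{Simon}. First, $s_l(y^*)=s_l(y)$, and
\begin{equation}\label{eq:weyl}
 s_{2l-1}(y+z)\le s_l(y)+s_l(z),\qquad
 s_l(uyv)\le\norm{u}s_l(y)\norm{v}.
\end{equation}
Second, for orthonormal systems $(\xi_l)$ and $(\eta_l)$,
\begin{equation}\label{eq:fan}
 \norm{(\langle y\xi_l,\eta_l\rangle)_l}_X\le\norm{y}_X.
\end{equation}
Third, the pairing $\langle y,z\rangle=\operatorname{Tr}(z^*y)$ identifies
the dual of $C_E$ isometrically with the space of bounded operators $z$
such that $\norm{z}_{E'}<\infty$, and
\begin{equation}\label{eq:duality}
 \abs{\langle y,z\rangle}\le\sum_ls_l(y)s_l(z)\le\norm{y}_E\norm{z}_{E'}.
\end{equation}
The letters $\varepsilon_k$ denote signs, which are independent and
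uniformly distributed when we average over them.

\begin{lemma}\label{lem:maximal}
Let $y_1,\dots,y_n$ be bounded operators on $\ell_2$, and put
$D=\max_\varepsilon\norm{\sum_k\varepsilon_ky_k}_X$. For all orthonormal
systems $(\xi_l)_{l\le m}$, $(\eta_l)_{l\le m}$ and all indices
$k(1),\dots,k(m)\le n$,
\begin{equation}\label{eq:diagonal}
 \norm{(\langle y_{k(l)}\xi_l,\eta_l\rangle)_{l\le m}}_X\le D.
\end{equation}
Moreover,
\begin{equation}\label{eq:maximal}
 \Bigl\lVert\Bigl(\max_{k\le n}s_{2l-1}(y_k)\Bigr)_{l\ge1}\Bigr\rVert_X\le D.
\end{equation}
\end{lemma}

\begin{proof}
With $y_\varepsilon=\sum_k\varepsilon_ky_k$ we have
$\langle y_{k(l)}\xi_l,\eta_l\rangle
=\E\,\varepsilon_{k(l)}\langle y_\varepsilon\xi_l,\eta_l\rangle$.
Thus \eqref{eq:diagonal} follows from the triangle inequality and
\eqref{eq:fan}.

For \eqref{eq:maximal}, let $k(l)$ attain the $l$th maximum and let
$0<\theta<1$. We construct orthonormal systems with
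$\abs{\langle y_{k(l)}\xi_l,\eta_l\rangle}\ge\theta s_{2l-1}(y_{k(l)})$.
At step $l$, let $p$ and $p'$ be the orthogonal projections onto the
spans of $(\xi_r)_{r<l}$ and $(\eta_r)_{r<l}$. The operator
$(1-p')y_{k(l)}(1-p)$ differs from $y_{k(l)}$ by an operator of rank at
most $2l-2$, so its norm is at least $s_{2l-1}(y_{k(l)})$. Hence suitable
unit vectors $\xi_l\in\ker p$ and $\eta_l\in\ker p'$ exist. Apply
\eqref{eq:diagonal}, and let $m\to\infty$ and $\theta\to1$.
\end{proof}

Given $n$, let $g$ and $h$ be independent centred Gaussian vectors in
$\R^n$ with covariance $n^{-1}I$. Their Euclidean lengths satisfy
$\E\abs{g}^2=\E\abs{h}^2=1$.

\begin{lemma}\label{lem:moments}
Let $A$ be a real-linear map on $\R^n$ and $B$ a real-bilinear map on
$\R^n\times\R^n$, both with values in the bounded operators on $\ell_2$.
For $l\ge1$ and $1\le p<\infty$,
\begin{align}
 \norm{s_{2l-1}(Ag)}_{L_{2p}}&\le(1+\sqrt2)\norm{s_l(Ag)}_{L_p},
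 \label{eq:linear}\\
 \norm{s_{4l-3}(B(g,h))}_{L_2}&\le6\,\E\,s_l(B(g,h)).\label{eq:bilinear}
\end{align}
\end{lemma}

\begin{proof}
Put $f(u)=s_l(Au)$. The vectors $g_\pm=(g\pm h)/\sqrt2$ are independent
copies of $g$, and $g=\sqrt2g_\pm\mp h$. By \eqref{eq:weyl},
$s_{2l-1}(Ag)-f(h)\le\sqrt2f(g_\pm)$ for both signs. Therefore
\[
 \bigl(s_{2l-1}(Ag)-f(h)\bigr)_+^{2p}\le2^pf(g_+)^pf(g_-)^p.
\]
Taking expectations, and using Jensen's inequality in $h$ on the left,
we get
\[
 \norm{\bigl(s_{2l-1}(Ag)-\E f(h)\bigr)_+}_{L_{2p}}
 \le\sqrt2\norm{f(g)}_{L_p}.
\]
Since $\E f(h)\le\norm{f(g)}_{L_p}$, this proves \eqref{eq:linear}.

Now write $\sigma_l=s_l(B(g,h))$ and $c=1+\sqrt2$. Apply \eqref{eq:linear}
with $p=1$ in $g$, then Minkowski's inequality, then \eqref{eq:linear}
in $h$:
\[
 \norm{\sigma_{4l-3}}_{L_2}\le c\norm{\E_g\sigma_{2l-1}}_{L_2(h)}
 \le c\,\E_g\norm{\sigma_{2l-1}}_{L_2(h)}\le c^2\,\E\sigma_l
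 \le6\,\E\sigma_l.\qedhere
\]
\end{proof}

\section{Bounded maps between symmetric ideals}\label{sec:maps}

In this section $\norm{\cdot}_X$ and $\norm{\cdot}_Y$ are symmetric
norms, and $V$ is a linear map from finite matrices to bounded operators
on $\ell_2$ such that
\[
 \norm{Vx}_Y\le K\norm{x}_X.
\]
A limit over two indices is always taken as their minimum tends to
infinity. Let $\mathcal Q$ be the set of orthogonal projections on
$\ell_2$ with finite-dimensional kernel.

\begin{lemma}\label{lem:corners}
Put $y_{ij}=Ve_{ij}$.
\begin{enumerate}
\item[(a)] If $\norm{\cdot}_2\lesssim\norm{\cdot}_X$ fails, then
$\lim_{i,j}\norm{y_{ij}-qy_{ij}q}_1=0$ for every $q\in\mathcal Q$.
\item[(b)] If $\norm{\cdot}_Y\lesssim\norm{\cdot}_X$ fails, then for every
$\delta>0$ there is $q\in\mathcal Q$ with
$\limsup_{i,j}\norm{qy_{ij}q}\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(i_k)$ and $(j_k)$ are strictly increasing, the matrix
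$\sum_k\varepsilon_k\alpha_ke_{i_kj_k}$ has singular values
$\abs{\alpha_k}$. Hence the operators $y_k=y_{i_kj_k}$ satisfy
\begin{equation}\label{eq:signed}
 \max_\varepsilon\Bigl\lVert\sum_k\varepsilon_k\alpha_ky_k\Bigr\rVert_Y
 \le K\norm{\alpha}_X\qquad(\alpha\in c_{00}).
\end{equation}

(a) Let $\xi$ be a unit vector. If $y_{ij}\xi\not\to0$, we can choose
such $y_k$ with $\norm{y_k\xi}\ge\delta>0$. Then
\[
 \delta^2\norm{\alpha}_2^2
 \le\E\Bigl\lVert\sum_k\varepsilon_k\alpha_ky_k\xi\Bigr\rVert^2
 \le K^2\norm{\alpha}_X^2,
\]
contrary to the hypothesis. So $y_{ij}\xi\to0$, and likewise
$y_{ij}^*\xi\to0$. With $p=1-q$, the operator
$y_{ij}-qy_{ij}q=py_{ij}+qy_{ij}p$ has rank at most
$2\operatorname{rank}p$ and operator norm at most
$\lVert y_{ij}^*p\rVert+\norm{y_{ij}p}\to0$.

(b) Suppose that $\limsup_{i,j}\norm{qy_{ij}q}>\delta$ for every
$q\in\mathcal Q$. We can then choose recursively strictly increasing
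$(i_k)$, $(j_k)$ and orthonormal $(\xi_k)$, $(\eta_k)$ with
$\abs{\langle y_k\xi_k,\eta_k\rangle}>\delta$: at each step, use the
projection $q$ whose kernel is spanned by the vectors already chosen.
Now \eqref{eq:diagonal}, applied to the operators $\alpha_ky_k$ with
$k(l)=l$, and \eqref{eq:signed} give
$\delta\norm{\alpha}_Y\le K\norm{\alpha}_X$, contrary to the hypothesis.
\end{proof}

Fix $n$. For $a\ge1$ define $J_a:\R^n\to\ell_2$ by $J_ae_i=e_{(a-1)n+i}$,
and put
\[
 x_{ab}=(J_ag)(J_bh)^{\mathsf t}.
\]
This is the rank-one matrix $gh^{\mathsf t}$ placed in the $n\times n$
block with position $(a,b)$. A \emph{line} is a family of $n$ distinct
pairs $(a_k,b_k)\in\N^2$ in which either all $a_k$ or all $b_k$ are equal.

\begin{lemma}\label{lem:line}
Let $(a_k,b_k)_{k\le n}$ be a line, and put
$v_{kl}=\norm{s_l(Vx_{a_kb_k})}_{L_2}$. Then
\[
 \Bigl\lVert\Bigl(\max_{k\le n}\abs{\alpha_k}v_{kl}\Bigr)_{l\ge1}\Bigr\rVert_Y
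 \le48K\min\{\norm{\alpha}_2,\norm{\alpha}_X\}\qquad(\alpha\in\K^n).
\]
\end{lemma}

\begin{proof}
Composing $V$ with transposition if necessary, we may assume that all
$b_k$ equal $b$, so that the $a_k$ are distinct. Let $U$ be a Haar
distributed orthogonal $n\times n$ matrix, independent of $(g,h)$.
Consider the two choices
\begin{equation}\label{eq:couplings}
 g_k=g\quad(k\le n),\qquad\text{or}\qquad g_k=\abs{g}Ue_k\quad(k\le n).
\end{equation}
For both, $x_k=(J_{a_k}g_k)(J_bh)^{\mathsf t}$ has the distribution of
$x_{a_kb}$, and so does the matrix obtained by exchanging the two
Gaussian vectors,
\[
 w_k=(J_{a_k}h)(J_bg_k)^{\mathsf t}.
\]
The vectors $J_{a_k}h$ are orthogonal and have length $\abs{h}$. For the
first choice, $\sum_k\varepsilon_k\alpha_kw_k$ therefore has rank at most
one and norm $\abs{g}\abs{h}\norm{\alpha}_2$. For the second, the vectors
$J_bg_k$ are orthogonal too, so its singular values are
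$\abs{g}\abs{h}\abs{\alpha_k}$ and its $X$-norm is
$\abs{g}\abs{h}\norm{\alpha}_X$.

By \eqref{eq:bilinear}, $v_{k,8l-7}\le6\,\E s_{2l-1}(Vw_k)$. Using
\eqref{eq:dilation} with $d=8$, Jensen's inequality and
\eqref{eq:maximal}, we obtain for either choice
\begin{align*}
 \Bigl\lVert\Bigl(\max_k\abs{\alpha_k}v_{kl}\Bigr)_l\Bigr\rVert_Y
 &\le48\Bigl\lVert\Bigl(\max_k\E s_{2l-1}(\alpha_kVw_k)\Bigr)_l\Bigr\rVert_Y\\
 &\le48\,\E\Bigl\lVert\Bigl(\max_ks_{2l-1}(\alpha_kVw_k)\Bigr)_l\Bigr\rVert_Y
 \le48K\,\E\max_\varepsilon
   \Bigl\lVert\sum_k\varepsilon_k\alpha_kw_k\Bigr\rVert_X.
\end{align*}
Since $\E\abs{g}\abs{h}\le1$, the two choices give the two bounds.
\end{proof}

\section{Uniqueness of the symmetric structure}\label{sec:uniqueness}

\begin{lemma}\label{lem:measures}
Let $\mu_{ab}$, $a,b\ge1$, be finite positive measures on $\N$ such that
\begin{equation}\label{eq:escape}
 \liminf_{a,b}\mu_{ab}((M,\infty))\ge1\qquad\text{for every }M\ge0.
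\end{equation}
Then for every $n$ there are a line $(a_k,b_k)_{k\le n}$ and disjoint
finite sets $I_1,\dots,I_n\subset\N$ with $\mu_{a_kb_k}(I_k)>1/3$.
\end{lemma}

\begin{proof}
We take $I_k=(M_{k-1},M_k]$ for suitable $0=M_0<M_1<\dots<M_n$.

Suppose that some $b$ satisfies $\limsup_a\mu_{ab}((M,\infty))>1/3$ for
all $M$. Choose alternately $a_k$, larger than its predecessors, with
$\mu_{a_kb}((M_{k-1},\infty))>1/3$, and $M_k$ with $\mu_{a_kb}(I_k)>1/3$.
The pairs $(a_k,b)$ form the required line.

Otherwise, each $b$ satisfies $\limsup_a\mu_{ab}((M,\infty))\le1/3$ for
all large $M$. Using also \eqref{eq:escape}, choose alternately $b_k$,
larger than its predecessors, and $M_k$ so that
\[
 \liminf_a\mu_{ab_k}((M_{k-1},\infty))>\tfrac23,\qquad
 \limsup_a\mu_{ab_k}((M_k,\infty))\le\tfrac13.
\]
For large $a$, the pairs $(a,b_k)$ form the required line.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
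If $C_E$ has a complemented subspace isomorphic to $C_F$, then $F=E$ or
$F=\ell_2$.
\end{theorem}

\begin{proof}
Let $T:C_F\to C_E$ and $S:C_E\to C_F$ have norm at most $K$ and satisfy
$ST=I$. By trace duality, the formula
$\langle y,Rx\rangle=\langle Sy,x\rangle$, $y\in C_E$, defines a linear
map $R$ from finite matrices to bounded operators. For finite matrices
$x,x'$,
\begin{equation}\label{eq:pair}
 \norm{Tx}_E\le K\norm{x}_F,\qquad
 \norm{Rx}_{E'}\le K\norm{x}_{F'},\qquad
 \langle Tx,Rx'\rangle=\langle x,x'\rangle.
\end{equation}
Thus Section~\ref{sec:maps} applies to both $T$ and $R$.
Assume that $F\ne E$ and $F\ne\ell_2$. Fix $n$ and put
\[
 \mu_{ab}(I)=\sum_{l\in I}\E\,s_l(Tx_{ab})\,s_l(Rx_{ab}).
\]
By \eqref{eq:duality} and \eqref{eq:pair}, $\mu_{ab}(\N)\le K^2$. We first
verify \eqref{eq:escape}.

Fix $M\ge0$ and $\delta>0$. Since $F\ne E$, \eqref{eq:equality} shows
that Lemma~\ref{lem:corners}(b) applies to at least one of $T,R$. Let
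$q\in\mathcal Q$ be the projection that it provides. The moduli of the
entries of $x_{ab}$ have sum at most $n\abs{g}\abs{h}$, and both $Tx_{ab}$
and $Rx_{ab}$ have operator norm at most $K\abs{g}\abs{h}$. Hence
\begin{equation}\label{eq:small}
 \limsup_{a,b}\E\norm{q(Tx_{ab})q}\norm{q(Rx_{ab})q}\le nK\delta.
\end{equation}
Since $F\ne\ell_2$, \eqref{eq:equality} shows that
Lemma~\ref{lem:corners}(a) applies to at least one of $T,R$. For
$y=Te_{ij}$ and $z=Re_{ij}$ we have $\langle y,z\rangle=1$ and
$\langle qyq,qzq\rangle=\langle qyq,z\rangle=\langle y,qzq\rangle$, so
\[
 \abs{1-\langle qyq,qzq\rangle}
 \le K\min\{\norm{y-qyq}_1,\norm{z-qzq}_1\}\longrightarrow0
 \qquad(i,j\to\infty).
\]
The $n^2$ entries of $gh^{\mathsf t}$ are orthogonal in $L_2$, each with
second moment $n^{-2}$. Therefore
$\E\langle q(Tx_{ab})q,q(Rx_{ab})q\rangle$ is the average of
$\langle q(Te_{ij})q,q(Re_{ij})q\rangle$ over block $(a,b)$, and it tends
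to $1$. On the other hand, split the sum in \eqref{eq:duality} at $M$ and
use \eqref{eq:weyl} for the terms with $l>M$. This gives
\[
 \abs{\E\langle q(Tx_{ab})q,q(Rx_{ab})q\rangle}
 \le M\,\E\norm{q(Tx_{ab})q}\norm{q(Rx_{ab})q}+\mu_{ab}((M,\infty)).
\]
By \eqref{eq:small}, $\liminf_{a,b}\mu_{ab}((M,\infty))\ge1-MnK\delta$.
Letting $\delta\to0$ proves \eqref{eq:escape}.

Take the line and the sets $I_k$ from Lemma~\ref{lem:measures}, and put
\[
 t_{kl}=\norm{s_l(Tx_{a_kb_k})}_{L_2},\qquad
 r_{kl}=\norm{s_l(Rx_{a_kb_k})}_{L_2}.
\]
By the Cauchy--Schwarz inequality, $\sum_{l\in I_k}t_{kl}r_{kl}>1/3$.
Since the $I_k$ are disjoint, Lemma~\ref{lem:line} for $T$ and for $R$
yields, for all $\alpha,\beta\in\K^n$,
\begin{equation}\label{eq:final}
\begin{aligned}
 \sum_k\abs{\alpha_k\beta_k}
 &\le3\sum_l\Bigl(\max_k\abs{\alpha_k}t_{kl}\Bigr)
            \Bigl(\max_k\abs{\beta_k}r_{kl}\Bigr)\\
 &\le C\min\{\norm{\alpha}_2,\norm{\alpha}_F\}
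       \min\{\norm{\beta}_2,\norm{\beta}_{F'}\},
\end{aligned}
\end{equation}
where $C=3(48K)^2$. The supremum over $\norm{\beta}_2\le1$ gives
$\norm{\alpha}_2\le C\norm{\alpha}_F$, and the supremum over
$\norm{\beta}_{F'}\le1$ gives $\norm{\alpha}_F\le C\norm{\alpha}_2$.
As $C$ does not depend on $n$, we get $F=\ell_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Suppose that $C_E$ and $C_F$ are isomorphic and $E\ne F$.
Theorem~\ref{thm:dichotomy} gives $F=\ell_2$. With the roles of the two
spaces exchanged, it gives $E=\ell_2$. This contradicts $E\ne F$.
\end{proof}

\section{Embeddings into the subspace \texorpdfstring{$S_E$}{S\_E}}
\label{sec:SE}

The subspace $S_E$ played no part above. For completeness we show that
\eqref{eq:linear} and \eqref{eq:couplings} also give the following
results of \cite{GH}. In the finite cotype case we follow the strategy of
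\cite[Section 5]{GH}.

\begin{theorem}[Guo--Huang]
Let $T:C_F\to S_E$ be an isomorphic embedding. If $E$ has finite cotype,
or if the range of $T$ is complemented in $S_E$, then $F=\ell_2$.
\end{theorem}

\begin{proof}
Fix $n$. No implicit constant below depends on $n$. Each sequence
$(e_{ij})_{i\ge1}$ is weakly null in $C_F$, and the compressions of $S_E$
to its first $N$ summands have finite rank and converge strongly to the
identity. Given $\eta>0$, a gliding hump therefore gives rows
$i_1<\dots<i_n$ and mutually orthogonal finite-rank projections $p_k$ with
\[
 \sum_{k,j\le n}\norm{Te_{i_kj}-p_k(Te_{i_kj})p_k}_E\le\eta.
\]
For $u\in\R^n$ put $A_ku=p_kT(e_{i_k}u^{\mathsf t})p_k$. Let $(g_k)$ be as
in \eqref{eq:couplings}, and let
$x=\sum_k\alpha_ke_{i_k}g_k^{\mathsf t}$. Then $\sum_k\alpha_kA_kg_k$ is
within $\eta\norm{x}_F$ of $Tx$ in $C_E$. If $\eta$ is small in terms of
$T$, it follows that
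\begin{equation}\label{eq:block}
 \norm{(\alpha_ks_l(A_kg_k))_{k,l}}_E\asymp\norm{x}_F
 =\begin{cases}
 \abs{g}\norm{\alpha}_2&\text{for the first choice of }(g_k),\\
 \abs{g}\norm{\alpha}_F&\text{for the second}.
 \end{cases}
\end{equation}
Put $N_p(\alpha)=\bigl\lVert(\alpha_k\norm{s_l(A_kg)}_{L_p})_{k,l}\bigr\rVert_E$.
Separating odd from even $l$ and using \eqref{eq:linear}, we get
$N_{2p}\le5N_p$. Jensen's inequality and \eqref{eq:block} then give, for
each fixed $1\le p<\infty$,
\begin{equation}\label{eq:Np}
 N_p(\alpha)\lesssim N_1(\alpha)
 \lesssim\min\{\norm{\alpha}_2,\norm{\alpha}_F\}.
\end{equation}

A Banach lattice of finite cotype is $p$-concave for some $2\le p<\infty$
\cite[Corollary 1.f.9]{LT2}. For such $E$, the $L_p$-norm of the left side
of \eqref{eq:block} is at most a constant times $N_p(\alpha)$. Since
$\E\abs{g}^p\ge1$, we obtain
$\max\{\norm{\alpha}_2,\norm{\alpha}_F\}\lesssim N_p(\alpha)$, and
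\eqref{eq:Np} gives $F=\ell_2$.

Suppose now that the range of $T$ is complemented in $S_E$. It is then
complemented in $C_E$, because the block diagonal projection is
contractive. Choose $R$ and $K$ as in \eqref{eq:pair}, and require also
that $\eta\le1/(2K)$. Put $B_ku=p_kR(e_{i_k}u^{\mathsf t})p_k$, and define
$N_p'$ like $N_p$, with $B_k$ and $E'$ in place of $A_k$ and $E$. The
identity
\[
 \sum_k\beta_kB_kg_k=\E_{\varepsilon,\varepsilon'}
 \Bigl(\sum_k\varepsilon_kp_k\Bigr)
 R\Bigl(\sum_k\varepsilon_k\varepsilon_k'\beta_ke_{i_k}g_k^{\mathsf t}\Bigr)
 \Bigl(\sum_k\varepsilon_k'p_k\Bigr)
\]
gives the upper estimate in \eqref{eq:block} for $B_k$, $E'$ and $F'$.
As in \eqref{eq:Np}, it follows that
$N_2'(\beta)\lesssim\min\{\norm{\beta}_2,\norm{\beta}_{F'}\}$. Moreover,
\[
 \E\langle A_kg,B_kg\rangle
 =\frac1n\sum_{j\le n}\langle p_k(Te_{i_kj})p_k,Re_{i_kj}\rangle
\]
is within $K\eta\le1/2$ of $1$. By \eqref{eq:duality} and the
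Cauchy--Schwarz inequality,
$\sum_k\abs{\alpha_k\beta_k}\le2N_2(\alpha)N_2'(\beta)$. This gives the
bound in \eqref{eq:final} with another constant, and hence $F=\ell_2$.
\end{proof}

\end{document}
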